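\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,theorem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theorembodyfont{\normalfont}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\X}{\mathbf X}
\newcommand{\uk}{\underline k}
\newcommand{\hs}{\hat s}
\newcommand{\Eth}{E_{\rm th}}
\newcommand{\sgn}{\operatorname{sign}}

\begin{document}
\title{Bounded Orbits of the $n$-Centre Problem\\ at High Energy: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
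\maketitle

\begin{abstract}
We give a short proof of Knauf's theorem on the spatial $n$-centre problem.
For non-collinear attracting or repelling centres, a smooth background
potential and all large energies, the flow on the set of bounded orbits is
H\"older conjugate to a suspended subshift of finite type. This set is
hyperbolic and has measure zero, and the Morse index of a closed orbit is its
number of near-collisions.

We label a near-collision by two directions, read off at its pericentre.
One estimate for a regular differential equation shows that each half of the
near-collision depends essentially on just one of them. Joining the halves is
then a contraction problem. The same estimate yields hyperbolicity and the index.
\end{abstract}
\tableofcontents

\section{Introduction}

The \emph{$n$-centre problem} concerns a particle in $\R^3$ with Hamiltonian function
\begin{equation}\label{H}
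H(p,q)=\tfrac12|p|^2+V(q),\qquad V(q)=-\sum_{l=1}^n\frac{Z_l}{|q-s_l|}+W(q).
\end{equation}
The fixed centre $s_l$ attracts if $Z_l>0$ and repels if $Z_l<0$, and $W$ is
smooth. For $W=0$ and $n\le2$ the problem is integrable. For three or more
attracting centres it is chaotic; see Klein and Knauf \cite{KK} for the plane
and Bolotin and Negrini \cite{BN} for space.

The high energy motion in space was analysed by Knauf \cite{Kn}. His central
result, Theorem 12.8, describes \emph{all} bounded orbits when no three centres
are collinear. They are coded by the order in which they visit the centres,
they are hyperbolic, they fill a null set, and each visit adds one to the Morse
index. The dimension, entropy and scattering results of \cite{Kn} and the escape
rate of \cite{KKr} build on this description. We prove all four parts of the
theorem, but do not reprove these applications.

The limit $E\to\infty$ is singular. The motion becomes free except at distance
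$O(1/E)$ from a centre, where the deflection has order one. After
regularization the orbit spends a time of order $\ln E$ near a saddle point.
We know of two earlier ways to handle this.

Knauf compares the flow with the Kepler flow and computes the linearized Kepler
scattering map. He then controls the nested domains of the iterated Poincar\'e
map by cone fields and a degree argument. For the index he uses the curvature
of the Jacobi metric.

Bolotin and MacKay \cite{BM1,BM2} treat more general Hamiltonians; see also
\cite{BT,Bo}. In this approach one solves a boundary value problem at the saddle
by a lemma of Shilnikov type, expands the action of its solutions, and continues
nondegenerate critical points of the action. The result is a hyperbolic set of
orbits shadowing chains of collision orbits. To obtain Knauf's theorem one must
still exclude other bounded orbits and compute the index.

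Our proof uses no scattering map, no boundary value problem at the saddle and no
action functional. It does borrow from the earlier work. Starting the comparison
with the linear flow at the pericentre, and placing sections midway between the
centres, are ideas of \cite{Kn}. Prescribing one incoming and one outgoing datum
goes back to Shilnikov \cite{Sh}. The contraction in a space of sequences is the
anti-integrable limit of Aubry and Abramovici \cite{AA}, used as in
\cite[Sect.~2]{BT}. The saving comes from the choice of the unknowns and of the
independent variable.

\paragraph{Survey of the Proof}
In {\bf Sect.~\ref{s:def}} we choose coordinates $(\xi,\eta)$ on the sections in
which the rays leaving one centre are $\eta=0$ and the rays entering the next
are $\xi=0$.

{\bf Sect.~\ref{s:KS}} contains the only estimate near a singularity,
Lemma~\ref{l:main}. A change of variable turns each half of a near-collision
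into a regular initial value problem on a bounded interval.

In {\bf Sect.~\ref{s:pass}} the near-collisions are parametrized by an incoming
direction $b$ and an outgoing direction $a$. Up to $C^1$ errors of order $1/E$,
the orbit runs from $(\xi,\eta)=(0,b)$ on one section to $(a,0)$ on the next.

{\bf Sect.~\ref{s:chain}} shows that every bounded orbit is a chain of such passages.

The theorem is stated in {\bf Sect.~\ref{s:symb}} as Theorem~\ref{t:main}. The
equations which join the passages form a contraction with constant $O(1/E)$.
This gives the coding, the measure and hyperbolicity. The index is the number of
zeros of a determinant which, after normalization, is close to an affine
function of $\tanh2\tau$, with $\tau$ the regularized time.

Beyond calculus and basic facts on differential equations we use the
Kustaanheimo--Stiefel equations, the contraction principle and the cone
criterion for hyperbolicity.

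\medskip\noindent{\bf Notation.}
$\langle\cdot,\cdot\rangle$ is the Hermitian product on $\C^2$, and a dot
denotes the scalar product on $\R^3$. Pairs and sequences of vectors carry the
maximum norm. The energy $E$ is always large, and constants in $O(\cdot)$ do not
depend on it.

\section{Definitions and Conventions}\label{s:def}

In \eqref{H} let the $s_l$ be distinct and $Z_l\ne0$. We assume:
\begin{itemize}
\item[(A)] no three centres lie on a line;
\item[(B)] $V$ and $q\cdot\nabla V$ are bounded outside some ball.
\end{itemize}
The Coulombic potentials of \cite[Def.~2.1]{Kn} satisfy (B). Collision orbits
are continued by reflection, as recalled in Sect.~\ref{s:KS}. We write
$\Phi^t$ for the resulting flow on the energy shell $\Sigma_E$, and
$b_E\subset\Sigma_E$ for the set of states with $q(t)$ bounded on $\R$.

For $k\ne l$ put
\[
d^{k,l}:=|s_l-s_k|,\qquad \hs^{k,l}:=\frac{s_l-s_k}{d^{k,l}},\qquad
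\cD^{k,l}:=\{a\in\R^3\mid a\perp\hs^{k,l},\ |a|\le c\}=\cD^{l,k}.
\]
By (A) we can fix $c>0$ so small that
\begin{itemize}
\item the cone
$\cC^{k,l}:=\{s_k+t(\hs^{k,l}+a)\mid a\in\cD^{k,l},\ 0\le t\le d^{k,l}/2\}$
contains no centre except $s_k$;
\item for $i\ne j\ne k$, $b\in\cD^{j,i}$ and $a\in\cD^{j,k}$, the vectors
$\hs^{j,i}+b$ and $\hs^{j,k}+a$ never point in opposite directions.
\end{itemize}
Next fix $r_0>0$ and $R$ so that the bounds (B) hold for $|q|\ge R$ and each set
\[
\Omega_k:=\{q\mid |q|\le R,\ |q-s_l|\ge r_0\text{ for all }l\ne k\}
\]
contains the $r_0$-neighbourhoods of $s_k$ and of all cones $\cC^{k,l}$.

For $|q|\ge R$ we have
$\frac{d^2}{dt^2}\frac12|q|^2=2(E-V)-q\cdot\nabla V>E$. So an orbit through a
point with $|q|>R$ escapes in a time direction in which $|q|$ does not
decrease. Hence \emph{bounded orbits lie in $|q|\le R$.}

The \emph{section} $\cH^{k,l}\subset\Sigma_E$ consists of the non-collision
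states with $q$ in the bisecting plane of $s_k,s_l$ and $p\cdot\hs^{k,l}>0$.
It is transversal to the flow. We set
\[
z:=\frac{2q-s_k-s_l}{d^{k,l}},\quad y:=\frac{p}{p\cdot\hs^{k,l}}-\hs^{k,l},
\qquad \xi:=\frac{z+y}2,\quad\eta:=\frac{z-y}2 .
\]
These vectors are perpendicular to $\hs^{k,l}$, and $(\xi,\eta)$ is a chart on
$\cH^{k,l}$. For straight motion,
\begin{equation}\label{rays}
\begin{aligned}
&\text{the ray leaving $s_k$ in direction $\hs^{k,l}+a$ has}&(\xi,\eta)&=(a,0),\\
&\text{the ray entering $s_l$ from direction $\hs^{l,k}+b$ has}&(\xi,\eta)&=(0,b).
\end{aligned}
\end{equation}

\section{Regularized Motion near a Centre}\label{s:KS}

Fix a centre $s_l$ and write $Z:=Z_l$. Let $V_l$ be the value at $s_l$ of the
smooth function $V(q)+Z/|q-s_l|$. Choose $\tilde W\in C_c^\infty(\R^3)$,
independent of $E$, with
\[
\tilde W(q-s_l)=V(q)+\frac{Z}{|q-s_l|}-V_l\quad\text{near }\Omega_l,
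\qquad\text{and put}\quad\eps:=\frac1{2(E-V_l)} .
\]
Thus $\tilde W(0)=0$, and $O(\eps)$ means the same as $O(1/E)$.

Let $h:\C^2\to\R^3$, $h(Q):=(Q^*\sigma_mQ)_{m=1,2,3}$, be the Hopf map, the
$\sigma_m$ being the Pauli matrices. It satisfies $|h(Q)|=|Q|^2$, and its fibres
are the circles $e^{\ii\varphi}Q$. For unit vectors $u,v$ one has
$|\langle u,v\rangle|=\cos(\alpha/2)$, where $\alpha$ is the angle between
$h(u)$ and $h(v)$. Put
\[
w(Q):=|Q|^2\,\tilde W(h(Q)),\qquad f:=\nabla w .
\]
These functions are smooth and compactly supported, and
\begin{equation}\label{f}
w(Q)=O(|Q|^4),\qquad f(Q)=O(|Q|^3),\qquad Df(Q)=O(|Q|^2).
\end{equation}

The \emph{Kustaanheimo--Stiefel (KS) transformation} \cite{KS,StS} is the
following statement. As long as they stay in $\Omega_l$, the orbits of energy
$E$ are exactly the curves $q=s_l+h(Q(\tau))$, with time
$dt=2\sqrt\eps\,|Q|^2d\tau$, where
\begin{equation}\label{ks}
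Q''=Q-\eps f(Q)
\end{equation}
and the two conserved constraints
\begin{equation}\label{con}
\operatorname{Im}\langle Q,Q'\rangle=0,\qquad |Q'|^2-|Q|^2=2\eps\,(Z-w(Q))
\end{equation}
hold. The lift $Q$ is unique up to a constant phase. Zeros of $Q$ are
collisions, and \eqref{ks} continues the orbit through them.

Since $|f(Q)|=O(|Q|)$,
\begin{equation}\label{convex}
(|Q|^2)''\ge|Q'|^2+|Q|^2 .
\end{equation}
As $Z\ne0$, the right side has a positive lower bound on the closed set
\eqref{con}. So on an orbit segment in $\Omega_l$ the distance $|Q|^2$ from
$s_l$ is strictly convex in $\tau$, and the orbit leaves $\Omega_l$ in both time
directions. The distance has at most one critical point on the segment, a
minimum, called the \emph{pericentre}.

Near a collision, $\Sigma_E$ is the set \eqref{con} modulo the phase. As charts
we use the pericentre state together with the physical time elapsed since the
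pericentre. Where $Q\ne0$ they are compatible with the usual charts, and they
make $\Phi$ smooth. This is the regularized flow of \cite[Sect.~5]{Kn}.

We write initial data for \eqref{ks} as
\[
Q(0)=\sqrt\eps\,(u^++u^-),\qquad Q'(0)=\sqrt\eps\,(u^+-u^-).
\]
Then \eqref{con} becomes the single complex equation
\begin{equation}\label{conu}
2\langle u^+,u^-\rangle=-Z+w\big(\sqrt\eps\,(u^++u^-)\big),
\end{equation}
and $\tau=0$ is a pericentre if and only if $|u^+|=|u^-|$.

\begin{lemma}\label{l:main}
Let $(u^+,u^-)$ range over a bounded set, let $\rho_1>0$, and put
$\rho:=\sqrt\eps\,e^{|\tau|}$. For $\rho\le\rho_1$ the solution of \eqref{ks}
satisfies
\[
Q=\sqrt\eps\,(e^\tau u^++e^{-\tau}u^-)+O(\eps\rho^3),\qquad
Q'=\sqrt\eps\,(e^\tau u^+-e^{-\tau}u^-)+O(\eps\rho^3).
\]
The first derivatives of the remainders with respect to $u^\pm$ are
$O(\eps\rho^3)$ too.
\end{lemma}
{\bf Proof.}
Reversing $\tau$ exchanges $u^+$ and $u^-$, so let $\tau\ge0$. Define $U,S$ by
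\[
Q=\rho\,U+\frac\eps\rho\,S,\qquad Q'=\rho\,U-\frac\eps\rho\,S ,
\]
and take $\rho$ as the independent variable. Then \eqref{ks} reads
\begin{equation}\label{reg}
\frac{dU}{d\rho}=-\frac{\eps}{2\rho^2}f(Q),\qquad
\frac{dS}{d\rho}=\frac12f(Q),\qquad (U,S)\big|_{\rho=\sqrt\eps}=(u^+,u^-).
\end{equation}
Here $\eps\le\rho^2\le\rho_1^2$, $f(0)=0$ and $Df$ is bounded. So the right
sides vanish at $(U,S)=0$ and are Lipschitz in $(U,S)$, uniformly in $\eps$, on
an interval of length at most $\rho_1$. By Gronwall's inequality, $U$, $S$ and
their first derivatives in $u^\pm$ are bounded.

Hence $Q$ and its derivatives in $u^\pm$ are $O(\rho)$. By \eqref{f}, $f(Q)$ and
its derivatives in $u^\pm$ are $O(\rho^3)$. Integrating \eqref{reg} gives
$U-u^+=O(\eps\rho^2)$ and $S-u^-=O(\rho^4)$, again with derivatives.
\hfill$\Box$

\medskip
In particular, for $\pm\tau\ge0$ and $\rho\le\rho_1$,
\begin{equation}\label{C0}
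q=s_l+\rho^2h(u^\pm)+O(\eps).
\end{equation}
If $\rho$ is also bounded away from $0$, then
\begin{equation}\label{C1}
(Q,Q')=(\rho u^\pm,\pm\rho u^\pm)+O(\eps)\quad
\text{in $C^1$ with respect to $(\rho,u^+,u^-)$},
\end{equation}
where the $\rho$-derivative of $Q'$ is taken from \eqref{ks}. The leading term
of \eqref{C1} describes motion along the ray from $s_l$ in direction $h(u^\pm)$,
outwards for $+$ and inwards for $-$.

\section{The Passage of One Centre}\label{s:pass}

Let $K$ be a large constant, to be fixed in Sect.~\ref{s:chain}. The threshold
$\Eth$ is chosen after $K$.

\begin{definition}
A \emph{visit} of $s_l$ is a pericentre with $|q-s_l|<K/E$. Placing it at
$\tau=0$, we call the directions of $h(u^-)$ and $h(u^+)$ its \emph{incoming}
and \emph{outgoing directions}. Both point away from the centre.
\end{definition}

At a visit $|Q|^2=O(\eps)$, and so $|Q'|^2=O(\eps)$ by \eqref{con}. Thus
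$\lambda:=|u^+|=|u^-|$ is bounded, and \eqref{conu} gives
$2\lambda^2\ge|Z|-O(\eps^2)$. So
\begin{equation}\label{lam}
\text{$\lambda$ lies between two positive constants, which may depend on $K$.}
\end{equation}

\begin{proposition}\label{p:pass}
Let $i\ne j\ne k$, $b\in\cD^{j,i}$ and $a\in\cD^{j,k}$. There is exactly one
visit of $s_j$ with incoming direction $\hs^{j,i}+b$ and outgoing direction
$\hs^{j,k}+a$. Without leaving $\Omega_j$, its orbit reaches $\cH^{i,j}$ in the
past and $\cH^{j,k}$ in the future. The points of first arrival have coordinates
\begin{equation}\label{pass}
x^-(b,a)=(0,b)+G^-(b,a),\qquad x^+(b,a)=(a,0)+G^+(b,a),
\end{equation}
where $|G^\pm|,\|DG^\pm\|\le\kappa:=C/E$ with a constant $C$. The maps $x^\pm$
are local diffeomorphisms.
\end{proposition}
{\bf Proof.}
{\bf 1)} Let $\alpha$ be the angle between the two directions. By the choice of
$c$ it is bounded away from $\pi$. A visit with these directions has
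$u^\pm=\lambda\hat u^\pm$, where $\hat u^\pm$ are unit vectors over them. The
last term of \eqref{conu} is real and $O(\eps^2)$, so
\[
\langle\hat u^+,\hat u^-\rangle=-\sgn(Z)\cos(\alpha/2)\ne0 .
\]
This determines the pair $\hat u^\pm$ up to a common phase, and it can be chosen
smoothly in $(b,a)$. What remains of \eqref{conu} is
\[
2\lambda^2\cos(\alpha/2)=|Z|-\sgn(Z)\,w\big(\sqrt\eps\,\lambda(\hat u^++\hat u^-)\big).
\]
In the range \eqref{lam} the last term is $O(\eps^2)$ in $C^1$. So there is
exactly one solution, and
\begin{equation}\label{lam2}
\lambda^2=\frac{|Z|}{2\cos(\alpha/2)}+O(\eps^2)\quad\text{in $C^1$}.
\end{equation}
Its pericentre distance is at most $4\eps\lambda^2$, so for large $K$ it is a visit.

{\bf 2)} By \eqref{lam2}, $u^\pm$ are $O(\eps^2)$-close in $C^1$ to smooth
functions of $(b,a)$ which do not depend on $E$. By \eqref{C0} the forward half
of the solution stays $O(\eps)$-close to the ray from $s_j$ in direction
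$\hs^{j,k}+a$. Up to the bisecting plane this ray lies in $\cC^{j,k}$, so the
solution stays in $\Omega_j$ and is a true orbit.

The ray crosses the plane transversally, at a value of $\rho$ bounded away from
$0$ and $\infty$, and by \eqref{rays} it has coordinates $(a,0)$. Now \eqref{C1}
and the implicit function theorem give the formula for $x^+$. The backward half
gives $x^-$ in the same way.

{\bf 3)} By \eqref{convex} the pericentres form a four-dimensional section
transversal to the KS flow. The parameters $(b,a)$ are smooth functions of the
pericentre state, so by 1) they are coordinates on this section. Thus $x^\pm$
are maps along the flow between transversal sections, hence local
diffeomorphisms.\hfill$\Box$

\medskip
We call the orbit segment from $x^-$ to $x^+$ the \emph{passage} $(i,j,k;b,a)$.
It lies in $\Omega_j$, so it contains exactly one visit.

\section{Bounded Orbits as Chains of Passages}\label{s:chain}

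In this section $E\ge K^2$, and the constants in $O(\cdot)$ do not depend on $K$
unless we write $O_K$. We use the velocity $v:=p/\sqrt{2E}$ and the time
$\theta:=\sqrt{2E}\,t$, so that
\begin{equation}\label{scaled}
\frac{dq}{d\theta}=v,\qquad\frac{dv}{d\theta}=-\frac{\nabla V}{2E},\qquad
|v|^2=1-\frac VE .
\end{equation}
Let $B_l$ be the open ball of radius $K/E$ around $s_l$.

\begin{lemma}\label{l:straight}
On an orbit segment in $|q|\le R$ which avoids all $B_l$, we have
$v=\hat v+O(1/K)$ with a constant unit vector $\hat v$. The segment lasts a
$\theta$-time at most $4R$.
\end{lemma}
{\bf Proof.}
By \eqref{scaled}, $|v|=1+O(1/K)$. Let $\hat v$ be the initial direction, and put
$\zeta:=q\cdot\hat v$, $\zeta_l:=s_l\cdot\hat v$. Outside $B_l$,
\[
2|q-s_l|^2\ge(K/E)^2+(\zeta-\zeta_l)^2 .
\]
As long as $d\zeta/d\theta\ge\frac12$, the total variation of $v$ is therefore
at most
\[
\frac1E\int_{-R}^R\bigg(\sum_{l=1}^n\frac{2|Z_l|}{(K/E)^2+(\zeta-\zeta_l)^2}
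+\max_{|q|\le R}|\nabla W|\bigg)d\zeta
\le\frac{2\pi}K\sum_{l=1}^n|Z_l|+O(1/E).
\]
This is $O(1/K)$. For large $K$ it keeps $d\zeta/d\theta$ above $\frac34$, so by
continuity the estimate holds on the whole segment. Finally $|\zeta|\le R$
bounds the time.\hfill$\Box$

\begin{proposition}\label{p:chain}
For $K$ large and $E>\Eth$, every bounded orbit makes a bi-infinite sequence of
visits, to centres $s_{k_m}$ with $k_m\ne k_{m+1}$ $(m\in\Z)$. Between the
visits $m$ and $m+1$ it meets the bisecting plane of $s_{k_m},s_{k_{m+1}}$
exactly once. These points cut the orbit into passages.
\end{proposition}
{\bf Proof.}
{\bf 1)} By \eqref{convex}, each stay in a ball $B_l$ is finite and contains
exactly one visit. By Lemma~\ref{l:straight}, each stay outside the balls is
finite too. We call the latter a \emph{leg}.

Suppose a leg led from $B_k$ back to $B_k$. By Lemma~\ref{l:straight} its length
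would be $O(K/E)$. So it would lie in $\Omega_k$, contradicting \eqref{convex}.
Thus a leg leads from $B_k$ to some $B_l$ with $l\ne k$. In particular visits do
not accumulate.

If the leg lasts the time $\theta_*\le4R$, then
$s_l-s_k=\theta_*\hat v+O(1/K)$. Therefore
\begin{equation}\label{leg}
v=\hs^{k,l}+O(1/K)\quad\text{along the leg},
\end{equation}
and the leg crosses the bisecting plane exactly once.

{\bf 2)} Consider the visit of $s_k$ which precedes this leg. By \eqref{lam} we
can choose $\rho_*=\rho_*(K)>0$ with $\rho_*^2\lambda^2<r_0/2$. By \eqref{C0},
for large $E$ the forward orbit stays within distance $r_0$ of $s_k$ until
$\rho=\rho_*$, and by then it has left $B_k$. So at $\rho=\rho_*$ it is on the leg.

By \eqref{C1} its direction of motion there is that of $h(u^+)$, up to
$O_K(1/E)$. Comparing with \eqref{leg}, the outgoing direction is
$\hs^{k,l}+O(1/K)$ once $E$ is large in terms of $K$. We now fix $K$ so large
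that this is the direction of some $\hs^{k,l}+a$ with $a\in\cD^{k,l}$.

The same argument applies to incoming directions. So every visit is one of those
in Proposition~\ref{p:pass}, and the orbit between the two adjacent crossings is
the corresponding passage.\hfill$\Box$

\section{Symbolic Dynamics and Morse Index}\label{s:symb}

Let
\[
\X:=\big\{\uk\in\{1,\dots,n\}^\Z\mid k_m\ne k_{m+1}\text{ for all }m\big\},\qquad
d(\uk,\uk'):=\sum_{m:\,k_m\ne k'_m}2^{-|m|},
\]
with the shift $(\sigma\uk)_m:=k_{m+1}$. For a continuous function
$T_E:\X\to(0,\infty)$, the \emph{suspension} $\X_E$ is $\X\times\R$ modulo
$(\uk,t+T_E(\uk))\sim(\sigma\uk,t)$. Its flow is translation in $t$, and
distances are measured in the local product charts.

\begin{definition}[{\cite[Sect.~12]{Kn}}]
Let $\gamma$ be a hyperbolic periodic orbit. Let $E_u$ be its three-dimensional
weak unstable space, and ${\rm Vert}$ the kernel of the linearized projection
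$(p,q)\mapsto q$. The \emph{Morse index} of $\gamma$ is the number of its
collisions in one period, plus the sum of $\dim(E_u\cap{\rm Vert})$ over all
other times in that period.
\end{definition}

\begin{theorem}[{Knauf \cite[Thm.~12.8]{Kn}}]\label{t:main}
Assume {\rm(A)} and {\rm(B)}. There is a threshold $\Eth$ such that the
following holds for all $E>\Eth$.
\begin{enumerate}
\item Every $\uk\in\X$ is the sequence of visits of exactly one bounded orbit.
Let $\cF_E(\uk)\in\cH^{k_0,k_1}$ be its crossing between the visits $0$ and $1$,
and $T_E(\uk)$ the time until its crossing between the visits $1$ and $2$. Then
\[
\X_E\to b_E,\qquad[(\uk,t)]\mapsto\Phi^t(\cF_E(\uk))
\]
is a H\"older continuous homeomorphism which conjugates the two flows.
So $b_E$ is empty for $n=1$ and a single closed orbit for $n=2$. For $n\ge3$ it
is locally the product of a Cantor set and an interval.
\item $b_E$ is a hyperbolic set, with two-dimensional strong stable and unstable
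spaces.
\item $b_E$ has Liouville measure zero in $\Sigma_E$.
\item A periodic orbit which makes $N$ visits in one period has Morse index $N$.
\end{enumerate}
\end{theorem}
{\bf Proof.}
For $n=1$ the set $\X$ is empty, and so is $b_E$ by Proposition~\ref{p:chain}.
Let $n\ge2$, and take $E$ so large that $2\kappa\le\min(c,\frac14,\frac1n)$.

\medskip\noindent{\bf 1) Coding.}
Fix $\uk\in\X$. The unknowns are $a_m,b_m\in\cD^{k_m,k_{m+1}}$ $(m\in\Z)$, and
the $m$th passage is $(k_{m-1},k_m,k_{m+1};b_{m-1},a_m)$. Write $G_m^\pm$ for its
remainders in \eqref{pass}. The passages join up to an orbit if and only if
\begin{equation}\label{match}
(a_m,-b_m)=G^-_{m+1}(b_m,a_{m+1})-G^+_m(b_{m-1},a_m)\qquad(m\in\Z).
\end{equation}
This is the fixed point equation of a map $\cT$ on the complete metric space
$\prod_m(\cD^{k_m,k_{m+1}})^2$ with the supremum norm. The values of $\cT$ have
norm at most $2\kappa\le c$, and its Lipschitz constant is at most
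$2\kappa\le\frac14$. So \eqref{match} has exactly one solution, and
$|a_m|,|b_m|\le2\kappa$.

The solution gives a bounded orbit whose sequence of visits is $\uk$. By
Proposition~\ref{p:chain} every bounded orbit arises in this way. By uniqueness,
$\Phi^{T_E(\uk)}(\cF_E(\uk))=\cF_E(\sigma\uk)$, so the map in the theorem is
well defined, onto, and conjugates the flows. It is one-to-one because a point
of $b_E$ determines the visits of its orbit, the cutting into passages, and the
time since the last cut.

The iterate $\cT^N(0)$ lies within $c(2\kappa)^N$ of the fixed point, and its
$m$th entry depends only on $k_{m-N},\dots,k_{m+N+1}$. Moreover
$\cF_E(\uk)=x^+(b_{-1},a_0)$, and $x^+$ is $2$-Lipschitz. Hence
\begin{equation}\label{hoelder}
|\cF_E(\uk)-\cF_E(\uk')|\le4c\,(2\kappa)^N\qquad
\text{if $k_m=k_m'$ for $|m|\le N+1$.}
\end{equation}
Thus $\cF_E$ is H\"older continuous, with exponent $\log_2(1/(2\kappa))$. Since
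$\Phi$ is smooth and the sections are transversal, $T_E$ and the conjugacy are
H\"older continuous too. As $\X_E$ is compact, the conjugacy is a homeomorphism.

For $n=2$ the space $\X$ consists of two points, exchanged by $\sigma$. For
$n\ge3$ it is a Cantor set.

\medskip\noindent{\bf 2) Hyperbolicity.}
Near the compact set $\Lambda:=\cF_E(\X)$ the Poincar\'e map is
$P=x^+\circ(x^-)^{-1}$. Consider a variation $(\delta b,\delta a)$ of norm $M>0$,
and let $(\delta\xi,\delta\eta)$ and $(\delta\xi',\delta\eta')$ be its images
under $Dx^-$ and $Dx^+$. By \eqref{pass},
\[
|\delta\xi|,\quad|\delta\eta-\delta b|,\quad|\delta\xi'-\delta a|,\quad
|\delta\eta'|\quad\text{are all at most }\kappa M .
\]
Suppose $|\delta\eta|\le|\delta\xi|$. Then $|\delta b|\le2\kappa M$, so
$M=|\delta a|$ and $|\delta\xi'|\ge M/2$. We obtain
\begin{equation}\label{cone}
|\delta b|\le2\kappa|\delta a|,\qquad
|\delta\eta'|\le2\kappa|\delta\xi'|,\qquad
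|\delta\xi|\le2\kappa|\delta\xi'| .
\end{equation}
So $DP$ maps the cone $|\delta\eta|\le\frac12|\delta\xi|$ strictly into itself
and expands its vectors by at least $1/(2\kappa)\ge4$. By symmetry, $DP^{-1}$
does the same to the cone $|\delta\xi|\le\frac12|\delta\eta|$.

The cone criterion \cite[Cor.~6.4.8]{KH} states that a compact invariant set
with two such cone fields is hyperbolic. The unstable and stable spaces $T^u,T^s$
of $P$ lie in the respective cones and have dimension two. The return time is
smooth and positive near $\Lambda$, so $b_E$ is hyperbolic for the flow. On
$\Lambda$, the space $E_u$ is the sum of $T^u$ and the flow direction.

\medskip\noindent{\bf 3) Measure.}
By \eqref{hoelder}, $\Lambda$ is covered by $n(n-1)^{2N+2}$ sets of diameter at
most $4c(2\kappa)^N$. Their total four-dimensional volume is
$O\big(n^{2N}(2\kappa)^{4N}\big)$, which tends to $0$ as $N\to\infty$. So
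$\Lambda$ is a null set in the sections. The set $b_E$ is the image of
$[0,\max T_E]\times\Lambda$ under the smooth map $\Phi$, so it is a null set in
$\Sigma_E$.

\medskip\noindent{\bf 4) Index.}
For a small $E$-independent $\rho_0$, we show that the part $\rho\le\rho_0$ of
each passage of a bounded orbit contributes one, and that the rest of the orbit
contributes nothing.

\smallskip\noindent$\bullet$ \emph{A basis of $E_u$.}
Let $u^\pm$ be the data of the visit, and $\nu\in\C^2$ a unit vector with
$\langle\nu,u^-\rangle=0$. The lift of $E_u$ to the variations
$(\delta u^+,\delta u^-)$ has dimension four. It is spanned by the phase rotation
$(\ii u^+,\ii u^-)$, the flow direction $(u^+,-u^-)+O(\eps^2)$, and the
variations coming from $T^u$.

Take one of the latter with $|\delta a|=1$. By \eqref{cone}, $\delta b=O(\eps)$.
Since $b$ determines the line $\C u^-$, this means $\delta u^-\in\C u^-+O(\eps)$.
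Adding bounded multiples of the first two vectors, we achieve
$\delta u^-=O(\eps)$. This changes $\delta a$, which is determined by
$\delta u^+$ modulo $\C u^+$, only by $O(\eps^2)$. So $|\delta u^+|$ is bounded
away from $0$.

Differentiating \eqref{conu} now gives $\langle\delta u^+,u^-\rangle=O(\eps)$.
Thus $\delta u^+=\beta\nu+O(\eps)$, where the real-linear map
$\delta a\mapsto\beta\in\C$ has a bounded inverse. Therefore the phase rotation
and the flow direction are completed to a basis by two vectors
\[
(\nu,0)+O(\eps),\qquad(\ii\nu,0)+O(\eps).
\]
Let $\ii Q,\ Q',\ J_1,\ J_2$ be the four corresponding variations of $Q(\tau)$,
and put
\[
\Delta(\tau):=\det{}_{\R}(\ii Q,Q',J_1,J_2).
\]
For $Q\ne0$ the kernel of $Dh(Q)$ is $\R\,\ii Q$, so $\dim(E_u\cap{\rm Vert})$
is the corank of this matrix. At a simple zero of $\Delta$ the corank is one. At
a collision the first column vanishes, so $\Delta=0$ there as well. Hence it
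suffices to show that $\Delta$ has exactly one zero with $\rho\le\rho_0$, and
that this zero is simple.

\smallskip\noindent$\bullet$ \emph{The determinant.}
Let $\rho\le1$. By Lemma~\ref{l:main} and $\sqrt\eps\,e^\tau\ge\eps/\rho$,
\[
J_1=\sqrt\eps\,e^\tau\nu+O(\eps\rho)=\sqrt\eps\,e^\tau\big(\nu+O(\rho^2)\big),
\qquad J_2=\sqrt\eps\,e^\tau\big(\ii\nu+O(\rho^2)\big).
\]
The vectors $Q$ and $Q'$ are $O(\rho)$. Their components along $u^-/\lambda$ are
\[
\sqrt\eps\,(\mu e^\tau\pm\lambda e^{-\tau})+O(\eps\rho^3),\qquad
\mu:=\langle u^+,u^-\rangle/\lambda\in\R .
\]
With a suitable orientation of $\C^2$ we get
\[
\Delta=\eps e^{2\tau}\Big[\eps\,(\mu^2e^{2\tau}-\lambda^2e^{-2\tau})+O(\rho^4)\Big].
\]
Since $2\eps\cosh2\tau\ge\rho^2$, this gives
\begin{equation}\label{det}
\frac{\Delta(\tau)}{2\eps^2e^{2\tau}\cosh2\tau}=g(\tau)+O(\rho^2),\qquad
g(\tau):=\frac{\mu^2-\lambda^2}2+\frac{\mu^2+\lambda^2}2\tanh2\tau .
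\end{equation}
The function $g$ increases with positive derivative from $-\lambda^2$ to $\mu^2$.
By \eqref{conu} and \eqref{lam}, $\lambda$ and $|\mu|$ are bounded away from $0$
and $\infty$.

Choose $\tau_0$ so that $|g|\ge\frac12\min(\lambda^2,\mu^2)$ for
$|\tau|\ge\tau_0$. Then choose $\rho_0\le1$ so small that
$\rho_0^2\lambda^2<r_0/2$ and that the error in \eqref{det} is below this lower
bound for $\rho\le\rho_0$. Both choices are uniform in $E$ and in the passage.
On $[-\tau_0,\tau_0]$ the error tends to $0$ in $C^1$ as $E\to\infty$, by
Lemma~\ref{l:main} and \eqref{ks}. So for large $E$ there is exactly one zero,
and it is simple.

\smallskip\noindent$\bullet$ \emph{Between the centres.}
Consider the piece of orbit from $\rho=\rho_0$ after a visit of $s_j$ to
$\rho=\rho_0$ before the next visit, of $s_k$. As $E\to\infty$ it converges to a
compact part of the open segment from $s_j$ to $s_k$. The convergence is uniform
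over all bounded orbits, because $|a_m|,|b_m|\le2\kappa$. Near this part the flow
\eqref{scaled} converges in $C^1$ to free motion.

On $\cH^{j,k}$ the space $T^u$ converges to $\{\delta\eta=0\}$, by \eqref{cone}.
By \eqref{rays} this plane is tangent to the family of rays leaving $s_j$. So
along the whole piece $E_u$ converges to the tangent space of the graph
$v=(q-s_j)/|q-s_j|$. That space contains no nonzero vertical vector. Hence the
piece contributes nothing for large $E$, and the index equals the number of
visits.\hfill$\Box$

\begin{remarks}
{\bf 1)} Our visits are the near-collisions of \cite{Kn}. There a near-collision
is a pericentre closer to $s_j$ than $|Z_j|/(E\sin(\alpha_{\min}/4))$, where
$\alpha_{\min}$ is the least angle in a triangle of centres ($\pi/3$ if $n=2$).
By \eqref{conu} and \eqref{lam2}, a visit on a bounded orbit has distance
\[
\frac1{2E}\Big(\frac{|Z_j|}{\cos(\alpha/2)}-Z_j\Big)+O(E^{-2}),
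\qquad\alpha\le\pi-2\alpha_{\min}+O(1/E),
\]
which is below that bound. A bounded orbit has no other pericentre closer than
$r_0$ to a centre.

{\bf 2)} The point $\cF_E(\uk)$ has coordinates $O(1/E)$. So it lies in the small
Poincar\'e section used in \cite{Kn}, and $\cF_E$, $T_E$ are the maps of that
paper. The H\"older exponent in \eqref{hoelder} is $\log_2E+O(1)$.

{\bf 3)} The covering in Part 3) bounds the upper box dimension of $b_E$ by
$1+2\ln(n-1)/\ln(1/(2\kappa))$. To leading order this is the value
$1+2\ln(n-1)/\ln E$ found in \cite[Sect.~13]{Kn}.
\end{remarks}

\begin{thebibliography}{BM2}
\addcontentsline{toc}{section}{References}

\bibitem[AA]{AA} S.~Aubry, G.~Abramovici: Chaotic trajectories in the standard
map. The concept of anti-integrability. Physica D {\bf 43}, 199--219 (1990)

\bibitem[Bo]{Bo} S.~Bolotin: Degenerate billiards in celestial mechanics.
Regul.\ Chaotic Dyn.\ {\bf 22}, 27--53 (2017); arXiv:1612.08907

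\bibitem[BM1]{BM1} S.~Bolotin, R.~S.~MacKay: Periodic and chaotic trajectories of
the second species for the $n$-centre problem. Celestial Mech.\ Dynam.\
Astronom.\ {\bf 77}, 49--75 (2000)

\bibitem[BM2]{BM2} S.~Bolotin, R.~S.~MacKay: Nonplanar second species periodic
and chaotic trajectories for the circular restricted three-body problem.
Celestial Mech.\ Dynam.\ Astronom.\ {\bf 94}, 433--449 (2006)

\bibitem[BN]{BN} S.~Bolotin, P.~Negrini: Regularization and topological entropy
for the spatial $n$-center problem. Ergodic Theory Dynam.\ Systems {\bf 21},
383--399 (2001)

\bibitem[BT]{BT} S.~Bolotin, D.~Treschev: The anti-integrable limit. Russian
Math.\ Surveys {\bf 70}, 975--1030 (2015); arXiv:1601.06093

\bibitem[KH]{KH} A.~Katok, B.~Hasselblatt: Introduction to the Modern Theory of
Dynamical Systems. Cambridge University Press 1995

\bibitem[KK]{KK} M.~Klein, A.~Knauf: Classical Planar Scattering by Coulombic
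Potentials. Lecture Notes in Physics m13, Springer 1992

\bibitem[Kn]{Kn} A.~Knauf: The $n$-centre problem of celestial mechanics for large
energies. J.\ Eur.\ Math.\ Soc.\ {\bf 4}, 1--114 (2002); arXiv:math/0702013

\bibitem[KKr]{KKr} A.~Knauf, M.~Krapf: The escape rate of a molecule.
arXiv:0805.0728

\bibitem[KS]{KS} P.~Kustaanheimo, E.~Stiefel: Perturbation theory of Kepler motion
based on spinor regularization. J.\ Reine Angew.\ Math.\ {\bf 218}, 204--219 (1965)

\bibitem[Sh]{Sh} L.~P.~Shilnikov: On a Poincar\'e--Birkhoff problem. Math.\ USSR
Sb.\ {\bf 3}, 353--371 (1967)

\bibitem[StS]{StS} E.~Stiefel, G.~Scheifele: Linear and Regular Celestial
Mechanics. Springer 1971

\end{thebibliography}
\end{document}
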